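\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\PP{{\mathbb P}}
\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\Spec{\operatorname{Spec}}
\def\Conf{\operatorname{Conf}}
\def\mult{\operatorname{mult}}
\newcommand{\fin}{{\rm fin}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The variation of Hurwitz numbers in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of tame covers of a curve in characteristic $p$ with given
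group and inertia classes depends on the curve. We bound this dependence
for every ramification type and every stable curve. If the composition
factors of the group have elementary abelian Sylow $p$-subgroups, for
instance in degree less than $p^2$, the number of covers with bad
reduction is at most $p/(p-1)$ times its generic value. This bound is
attained up to rounding. For arbitrary groups the factor is logarithmic in
the degree, and for covers of the projective line it is at most $2$. The
proofs rest on a gap in the ramification that a cover of a curve over the
Witt vectors can have along the special fiber.
\end{abstract}

\maketitle

\section{Introduction}

We study how many tame covers of a curve in characteristic $p$ are lost
when the curve and the branch points are specialized. A {\em ramification
type} is a tuple $\tau=(G;g;C_1,\ldots,C_r)$, where $G$ is a finite group,
the $C_i$ are conjugacy classes of elements of order prime to $p$, and
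$2g-2+r>0$. A cover of type $\tau$ is a connected $G$-Galois cover of an
$r$-marked curve of genus $g$, with inertia class $C_i$ at the $i$th
marked point and \'etale elsewhere. Let $h(\tau)$ be the number of such
covers of a curve over $\CC$, and $h_p(\tau)$ the number for the generic
marked curve in characteristic $p$. For any stable $r$-marked curve $X$ of
genus $g$ over an algebraically closed field $k$ of characteristic $p$, let
$h_p(\tau;X)$ be the number of covers of $X$ of type $\tau$. When $X$ is
singular we count admissible covers, with multiplicity. The differences
\[
b(\tau)=h(\tau)-h_p(\tau),\qquad b(\tau;X)=h(\tau)-h_p(\tau;X)
\]
count covers with bad reduction. Since tame covers deform and lift, we have
\begin{equation}\label{eq:trivial}
0\leq b(\tau)\leq b(\tau;X).
\end{equation}

Both inequalities can be strict. Indeed, Tamagawa \cite{Ta} shows that the
tame fundamental group varies in every nonisotrivial family of smooth
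hyperbolic curves over $\bar\FF_p$. Two questions which are prominent in
the work of Bouw and Osserman \cite{BO} ask for an upper bound on
$b(\tau;X)$. How many covers disappear when the branch points are in
special position? And how many fail to have {\em good degeneration}, that
is, an admissible limit, when the curve acquires nodes? Our main result
bounds both numbers for every ramification type.

Let $n(G)$ be the least integer $n\geq1$ such that, for each composition
factor of $G$, a Sylow $p$-subgroup acts faithfully on a set with orbits of
size at most $p^n$. Thus $n(G)=1$ exactly when these Sylow subgroups are
elementary abelian. This holds for all $p$-solvable groups and for all
subgroups of $S_d$ with $d<p^2$. In general
$n(G)\leq\lfloor\log_pd\rfloor$ if $G\subset S_d$ and $d\geq p$.

\begin{thm}\label{thm:main}
For every ramification type $\tau$ and every stable marked curve $X$, we
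have
\[
b(\tau;X)\leq\Bigl(n(G)+\frac1{p-1}\Bigr)\,b(\tau).
\]
In particular, if $n(G)=1$ then
\[
0\leq h_p(\tau)-h_p(\tau;X)\leq
\min\Bigl(\frac{h(\tau)-h_p(\tau)}{p-1},\ \frac{h(\tau)}p\Bigr).
\]
\end{thm}

So for $n(G)=1$ the proportion of covers with good reduction is the same
for all stable curves up to an error of $1/p$, uniformly in the group, the
genus and the number of branch points. If the generic proportion exceeds
$1/p$, then covers of type $\tau$ exist on every smooth curve and for every
position of the branch points. Taking $X$ totally degenerate, we also see
that three-point covers determine $b(\tau)$ up to a factor $p/(p-1)$. For
each odd $p$ there is a type and a curve with
$b(\tau;X)=\lfloor pb(\tau)/(p-1)\rfloor$ (Example \ref{exa:sharp}).

For covers of the line we obtain bounds which do not involve the group at
all. If $z=(z_1,\ldots,z_r)$ consists of distinct points of $\PP^1_k$, write
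$\ell(z)=h_p(\tau)-h_p(\tau;(\PP^1,z))$ for the number of covers lost at
$z$.

\begin{thm}\label{thm:line}
Suppose that $g=0$, and let $G$ be any finite group.
\begin{itemize}
\item[(a)] We have $b(\tau;X)\leq2b(\tau)$ for every smooth $X$. More
generally, if $S_1,\ldots,S_r\subset k$ are disjoint sets with $q$ elements
each, the average of $\ell(z)$ over $S_1\times\cdots\times S_r$ is at most
$b(\tau)/q$.
\item[(b)] If $r=4$, then
\[
\sum_{\lambda\in k\smallsetminus\{0,1\}}\ell(0,1,\lambda,\infty)\leq
\frac{b(\tau)}2.
\]
\end{itemize}
\end{thm}

For the dihedral group of order $2p$, part (b) gives the sharp bound
$(p-1)/2$ for the number of supersingular Legendre parameters. Both
theorems also hold for non-Galois covers (Lemma \ref{lem:mere}).

The key auxiliary result says that a cover of a curve over the Witt vectors
cannot be only slightly inseparable.

\begin{thm}\label{thm:gap}
Let $\cX$ be a smooth proper curve over $W(k)$, and $D$ a union of disjoint
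sections. Let $f$ be a finite cover of the geometric generic fiber, \'etale
outside $D$. Suppose that there is an $R$ with $|p|<R\leq1$ such that,
outside finitely many residue classes, $f$ splits over every open disk of
radius $R$. Then $f$ has good reduction.
\end{thm}

We give two applications. The first completes the good degeneration theorem
of \cite{BO}, which leaves open the case that $e_1+e_2$ and $e_3$ are both
even.

\begin{thm}\label{thm:four}
Let $2\leq e_1\leq e_2\leq e_3\leq e_4<p$ with $\sum_ie_i=2p+2$. Consider
covers $\PP^1\to\PP^1$ of degree $p$ branched at $(0,1,\lambda,\infty)$,
with a single ramification point, of index $e_i$, over the $i$th branch
point. For generic $\lambda$, all of them have good degeneration as
$\lambda\to\infty$. For special $\lambda$ at most one cover is lost, and
this happens for at most $(p-1)/2$ values of $\lambda$.
\end{thm}

A description of these values is announced without proof in
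\cite[Remark 8.3]{BO}. The second application is an existence theorem with
arbitrary branch points, in degrees where the Sylow $p$-subgroup has large
rank. Over $\CC$ the existence is due to Thom \cite{Th}, and
Grothendieck's theory gives it for $d<p$.

\begin{thm}\label{thm:poly}
Suppose that $p\nmid d$ and $3\leq d\leq p^{3/2}/10$. Any $d-1$ distinct
elements of $k$ are the critical values of a polynomial of degree $d$. Up
to affine substitution, there are at least $d^{d-3}/8$ such polynomials.
\end{thm}

The closest earlier result is that of Bouw and Wewers \cite{BW}. For
certain four-point covers with Sylow $p$-subgroup of order $p$, they relate
the bad part of the Hurwitz space to modular curves, and find that
$b(\tau;X)$ equals $b(\tau)$ for ordinary $\lambda$ and
$\frac{p+1}pb(\tau)$ for supersingular $\lambda$. Bouw \cite{Bo2} treats
four-point metacyclic covers. These papers, like \cite{Ra}, \cite{We3} and
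\cite{BO}, depend on a description of the stable reduction. We are not
aware of an earlier upper bound for $b(\tau;X)$ in terms of $b(\tau)$ for
general types.

We do not describe the stable reduction, and work instead with the radius
of the disks over which a cover splits. The model is the theory of the
canonical subgroup of an elliptic curve \cite{Ka}. The lower bound we use
for the radius goes back to Dwork and Robba \cite{DR}, and its behavior in
families is an elementary case of the subharmonicity of radii of
convergence \cite{KX}. Theorem \ref{thm:gap} is proved by letting Frobenius
pullback act on a finite set, an idea used for rigid connections by Esnault
and Groechenig \cite{EG}.

Section \ref{sec:adm} collects what we need about admissible covers. In
Section \ref{sec:depth} we define the depth of a cover, which is minus the
logarithm of its radius, and bound it from above. Section \ref{sec:gap}
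proves Theorem \ref{thm:gap}, which bounds the depth of a bad cover from
below. Section \ref{sec:exa} contains computations for particular types.
In Section \ref{sec:proof} we show that the sum of the depths is largest at
the generic curve, and deduce the remaining theorems.

\section{Admissible covers}\label{sec:adm}

Throughout, $W=W(k)$ and $K=W[1/p]$. We write $\Omega$ for the completed
algebraic closure of $K$, with $|p|=1/p$. Logarithms are to the base $p$,
and $\log^+=\max(\log,0)$. We fix compatible roots of unity of order prime
to $p$ in $W$, in order to define inertia classes. None of our counts
changes when $k$ is enlarged.

An {\em admissible $G$-cover} of a stable marked curve $X$ is a connected
nodal curve $Y$ with a $G$-action and $Y/G=X$, which is a $G$-torsor away
from the marked points and the nodes. The nodes of $Y$ must be the points
above the nodes of $X$. Their stabilizers must be cyclic of order prime to
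the characteristic, and act on the two branches by inverse characters. The
induced covers of the normalized components of $X$ are the {\em component
covers}; they may be disconnected. The {\em multiplicity} of an admissible
cover is the number of covers of a generic smoothing of $X$ which have it
as their limit.

Let $X$ be a stable marked curve over $k$, and let $\cX\to\Spec A$ be its
universal deformation, where $A=W[[t_1,\ldots,t_{3g-3+r}]]$. Choose
sections $\sigma_1,\ldots,\sigma_m$ of $\cX$, one through each component of
$X$, avoiding the nodes and the marked points. A {\em pointed} cover is an
admissible cover with a chosen point above each $\sigma_v$. Pointed covers
have no nontrivial automorphisms, and a cover of a smooth fiber underlies
exactly $\kappa=|G|^m/|Z(G)|$ pointed ones.

We use the following standard form of the moduli theory of admissible
covers. See \cite{We1} and \cite{We2}, and also \cite{Mo} and \cite{ACV}
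for characteristic $0$.

\begin{prop}\label{prop:moduli}
Pointed admissible covers of type $\tau$ of the fibers of $\cX$ have a fine
moduli scheme $\cH$. It is separated, flat and quasi-finite over $A$, and
$H=\cH[1/p]$ is finite over $A[1/p]$, of degree $\kappa h(\tau)$.
\end{prop}

Since $A$ is henselian, $\cH$ is the disjoint union of a finite $A$-scheme
$\cH^\fin$ and a scheme with empty closed fiber. By the definition of
multiplicity, $\cH^\fin$ has degree $\kappa h_p(\tau;X)$. Hence
$H^\fin=\cH^\fin[1/p]$ is open and closed in $H$, and
\begin{equation}\label{eq:degree}
\deg(H\smallsetminus H^\fin)=\kappa\, b(\tau;X).
\end{equation}

\begin{lem}\label{lem:mere}
If $G\subset S_d$ and $d\geq p$, then $n(G)\leq\lfloor\log d\rfloor$.
Theorems \ref{thm:main} and \ref{thm:line} imply the same statements for
non-Galois covers of degree $d\geq p$ with prescribed tame ramification,
with $\lfloor\log d\rfloor$ in place of $n(G)$.
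\end{lem}

\begin{proof}
Let $\Sigma$ be a composition factor of $G$, and choose a surjection
$\Gamma\to\Sigma$ with $\Gamma\subset S_d$ minimal. The stabilizer of a
letter moved by $\Gamma$ maps to a proper subgroup of $\Sigma$ of index at
most $d$. As $\Sigma$ is simple, it embeds in $S_d$. This proves the first
claim.

A cover with monodromy group $G\subset S_d$ gives rise to
$[N_{S_d}(G):G\,C_{S_d}(G)]$ Galois covers with group $G$. It has good
reduction or good degeneration exactly when they do. So each count of
non-Galois covers is a linear combination of the corresponding Galois
counts, with fixed nonnegative coefficients.
\end{proof}

\section{The depth of a cover}\label{sec:depth}

In this section and the next, $\cX$ is a smooth proper curve over $W$ with
connected special fiber $X$, and $D$ is a union of disjoint sections. A
{\em cover} is a finite map $f:Y\to\cX_\Omega$ from a smooth, possibly
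disconnected curve, \'etale outside $D$. We allow ramification indices
divisible by $p$. Every cover is defined over a finite extension of $K$. It
has {\em good reduction} if, over some such extension, it extends to a
finite cover of $\cX$ which is \'etale outside $D$ and has ramification
indices prime to $p$.

Let $\xi\in(\cX\smallsetminus D)(\cO_\Omega)$. An \'etale coordinate $x$
identifies the residue class of $\xi$ with an open unit disk. For $a\geq0$,
let $B(\xi,a)$ be the subdisk $|x-x(\xi)|<p^{-a}$. It does not depend on
$x$.

\begin{defn}
The {\em depth} $u(f,\xi)$ of $f$ at $\xi$ is the least $a\geq0$ such that
$f$ splits completely over $B(\xi,a)$. We put $u(f)=\sup_\xi u(f,\xi)$.
\end{defn}

Let $U\subset\cX\smallsetminus D$ be an affine open set with an \'etale
coordinate $x$. The operators $\partial^{[j]}=\frac1{j!}(d/dx)^j$ act on
functions on $f^{-1}(U_\Omega)$.

\begin{lem}\label{lem:taylor}
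Let $\xi\in U(\cO_\Omega)$. Let $y_i$ be finitely many generators of
$\cO(f^{-1}(U_\Omega))$ over $\cO(U_\Omega)$, with $|y_i|\leq1$ above
$B(\xi,0)$. Then for every $J\geq1$,
\[
u(f,\xi)=\sup\Bigl\{\tfrac1j\log^+|\partial^{[j]}y_i(\eta)|\ :\
j\geq J,\ f(\eta)=\xi,\ \text{all }i\Bigr\}.
\]
If $f$ is a torsor under a finite group away from $D$, a single $\eta$
suffices.
\end{lem}

\begin{proof}
If $f$ splits over $B(\xi,a)$, the Taylor series of $y_i$ at $\eta$
converges there and is bounded by $1$. Cauchy's inequality gives
$|\partial^{[j]}y_i(\eta)|\leq p^{aj}$ for all $j$. Conversely, if these
inequalities hold for $j\geq J$, the formal section of $f$ through $\eta$
converges on $B(\xi,a)$. For a torsor, one section gives a splitting.
\end{proof}

\begin{lem}\label{lem:generic}
\begin{itemize}
\item[(a)] The supremum defining $u(f)$ does not change if finitely many
residue classes are omitted.
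\item[(b)] Suppose that $(\cX,D)$ is defined over $W(k_0)$, where
$k_0\subset k$ is algebraically closed. If the reduction of $\xi$ is not
$k_0$-rational, then $u(f,\xi)=u(f)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $y$ be a function on $f^{-1}(U_\Omega)$, with characteristic polynomial
$T^d+c_1T^{d-1}+\cdots+c_d$ over $\cO(U_\Omega)$. Then
\[
\max_{f(\eta)=\xi}|y(\eta)|=\max_\nu|c_\nu(\xi)|^{1/\nu}.
\]
Each nonzero $c_\nu$ is a constant times an integral function with nonzero
reduction. So this quantity attains its maximum over $U(\cO_\Omega)$ at
every point outside finitely many residue classes. Applying this to each
$\partial^{[j]}y_i$ in Lemma \ref{lem:taylor} gives (a).

In (b), we may choose the charts over $W(k_0)$ and the $y_i$ over a finite
extension of its fraction field. All the exceptional residue classes are
then $k_0$-rational.
\end{proof}

The estimate in part (b) below is essentially that of \cite{DR}.

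\begin{prop}\label{prop:upper}
\begin{itemize}
\item[(a)] A cover $f$ has good reduction if and only if $u(f)=0$.
\item[(b)] Let $f$ be $G$-Galois, and let $N\subset G$ be a normal subgroup
such that $Y/N\to\cX_\Omega$ has good reduction. If a Sylow $p$-subgroup of
$N$ acts faithfully on a set with orbits of size at most $p^n$, then
\[
u(f)\leq n+\frac1{p-1}.
\]
\end{itemize}
\end{prop}

\begin{proof}
In (a) we may pass to the Galois closure, so let $f$ be $G$-Galois. By
semistable reduction, over a finite extension of $K$ the normalization
$\cY$ of $\cX$ in $Y$ has reduced special fiber. The inertia group $I$ of a
component of this fiber is then a $p$-group. Omit finitely many residue
classes, so that above the remaining ones the special fiber is smooth and
the stabilizer of each point is the inertia group of its component. The
preimage of $B(\xi,0)$ is now a disjoint union of open unit disks. Each is
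an \'etale Galois cover of $B(\xi,0)$, with group conjugate to $I$.

If $u(f)=0$, then $I=1$. Purity shows that $\cY$ is \'etale outside $D$,
and Abhyankar's lemma \cite[XIII, \S5]{SGA} shows that the ramification
indices along $D$ are prime to $p$. The converse is Hensel's lemma. This
proves (a).

In (b) we have $I\subset N$. So $I$ has subgroups of index at most $p^n$
with trivial intersection. It suffices to split the quotients of our disk
by these subgroups. Such a quotient is again an open unit disk, with the
norm of a coordinate as a coordinate. Center it at any preimage of $\xi$.
The map to $B(\xi,0)$ then has the form
\[
x-x(\xi)=\sum_{j\geq1}c_jy^j,\qquad |c_j|\leq1,\quad|c_q|=1,
\]
where $q\leq p^n$ is its degree. Its derivative has no zero, so
$|jc_j|\leq|c_1|$ for all $j$. In particular $|c_1|\geq p^{-n}$.

Since $|j|\geq p^{-(j-1)/(p-1)}$, the linear term strictly dominates the
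others for $0<|y|<p^{-1/(p-1)}$. The disk $|y|<p^{-1/(p-1)}$ therefore maps
isomorphically onto a disk containing $B(\xi,n+\frac1{p-1})$. We conclude
by Lemma \ref{lem:generic}.(a).
\end{proof}

\section{Reduction over the Witt vectors}\label{sec:gap}

By Lemma \ref{lem:generic}.(a) and Proposition \ref{prop:upper}.(a),
Theorem \ref{thm:gap} says that no cover has depth strictly between $0$ and
$1$. The point is that two local lifts of Frobenius agree modulo $p$, so a
cover of depth less than $1$ cannot distinguish them.

Let $(\cX',D')$ be the base change of $(\cX,D)$ by the Frobenius
automorphism of $W$, and let $F:X\to X'$ be the relative Frobenius. Cover
$X$ by affine open sets $U\subset\cX$, each with an \'etale coordinate $x$
such that $D\cap U$ is defined by $x=0$. (This set may be empty.) Let
$(U',x')$ be the corresponding chart of $\cX'$. Write $\hat U$ for the
affinoid over $\Omega$ of points specializing into $U$. Since $x'$ is
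\'etale, $F$ has a unique lift to the $p$-adic completions with
$x'\mapsto x^p$. It induces a map $\varphi_U:\hat U\to\hat U'$.

\begin{prop}\label{prop:frob}
Let $f'$ be a cover of $(\cX',D')$ with $u(f')<1$. There is a cover $f$ of
$(\cX,D)$, of the same degree, which on each $\hat U\smallsetminus D$ is
isomorphic to $\varphi_U^*f'$.
\end{prop}

\begin{proof}
Put $u'=u(f')$ and $\cA=f'_*\cO$. We will glue the locally free algebras
$\varphi_U^*\cA$.

The derivation $x'\,d/dx'$ preserves $\cA(\hat U')$, since near a
ramification point $x'$ is a power of a local parameter. The operators
$\Delta_j=x'^{\,j}\partial^{[j]}$ are polynomials in this derivation, so
they preserve $\cA(\hat U')$ as well. For $y\in\cA(\hat U')$ the supremum
norms satisfy
\begin{equation}\label{eq:cauchy}
\|\Delta_jy\|\leq p^{ju'}\|y\|.
\end{equation}
Indeed, Cauchy's inequality gives this bound at the points with $|x'|=1$.
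These points suffice to compute the norm, by the argument with the
characteristic polynomial in Lemma \ref{lem:generic}.

Consider two charts $(U_1,x_1)$ and $(U_2,x_2)$, with lifts $\varphi_1$ and
$\varphi_2$, and let $V=U_1\cap U_2$. On $V$ we have $x_1=\beta x_2$ for a
unit $\beta$. If $\beta'$ is the corresponding unit on $V'$, then
$\varphi_2^*\beta'\equiv\beta^p\pmod p$. Hence
\[
\varphi_2^*x_1'=(1+w)\,\varphi_1^*x_1',\qquad\|w\|\leq1/p.
\]
Using the operators $\Delta_j$ for $x_1'$, define
\[
\epsilon_{12}:\cA(\hat V')\longrightarrow(\varphi_1^*\cA)(\hat V),\qquad
y\longmapsto\sum_{j\geq0}\varphi_1^*(\Delta_jy)\,w^j.
\]
The series converges by \eqref{eq:cauchy}, because $u'<1$.

Let $\xi\in\hat V$ be a point not specializing into $D$. The points
$\varphi_1(\xi)$ and $\varphi_2(\xi)$ are at distance at most $1/p$. So
both lie in the disk $B(\varphi_1(\xi),u')$, over which $f'$ splits. Let
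$\eta_1$ and $\eta_2$ be points above them on the same sheet. Taylor's
formula says that the value of $\epsilon_{12}(y)$ at $(\xi,\eta_1)$ is
$y(\eta_2)$. Such points $\xi$ are Zariski dense in $\hat V$, so identities
between sections of locally free sheaves can be checked on them. It follows
that $\epsilon_{12}$ induces a homomorphism of algebras
$\varphi_2^*\cA\to\varphi_1^*\cA$, that $\epsilon_{21}$ induces its inverse,
and that the cocycle condition holds on triple intersections.

We obtain a coherent sheaf of algebras on the analytic curve $\cX_\Omega$,
\'etale outside $D$. It is algebraic by GAGA. The normalization of its
spectrum is the required cover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Fix a degree $d$. There are finitely many covers of $(\cX,D)$ of degree
$d$, so their depths form a finite set. The Frobenius of $W$ extends to an
isometric automorphism of $\Omega$, so $(\cX',D')$ has the same set of
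depths. Suppose that the least positive element $u'$ of this set is less
than $1$. Choose a cover $f'$ of $(\cX',D')$ of degree $d$ and depth $u'$,
and let $f$ be given by Proposition \ref{prop:frob}.

Let $\xi\in\hat U$ with $|x(\xi)|=1$, and put $\xi'=\varphi_U(\xi)$. The map
$x\mapsto x^p$ sends $B(\xi,a)$ into $B(\xi',\min(pa,1+a))$. Taking $a=u'/p$
gives $u(f)\leq u'/p$. By minimality, $u(f)=0$.

Thus the restriction of $f'$ to $B(\xi',0)$ becomes trivial on the
connected $\mu_p$-torsor $B(\xi,0)\to B(\xi',0)$. Each connected component
of this restriction is therefore either trivial or isomorphic to the
torsor. The series $(1+T)^{1/p}$ has radius of convergence $p^{-p/(p-1)}$,
so the torsor does not split over $B(\xi',u')$, whereas $f'$ does. Hence
every component is trivial. This holds for all residue classes outside
$D'$, so $u'=0$, a contradiction.
\end{proof}

\section{Some explicit types}\label{sec:exa}

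The computations in this section do not use the main theorems. We first
show that their constants are essentially optimal. Let $p$ be odd.

\begin{exa}\label{exa:sharp}
Let $G=\FF_p\rtimes\FF_p^*$. Consider tame $G$-covers of $\PP^1$ branched
at $x_1,\ldots,x_p,\infty$ which are \'etale over the cyclic quotient
\[
Z:\quad y^{p-1}=\prod_{i=1}^p(x-x_i).
\]
The eigenspaces of $H^1(Z,\cO_Z)$ for the character defined by $y$ and for
its inverse have dimensions $1$ and $p-2$, in some order. The $G$-covers
correspond to the lines in one eigenspace of $H^1(Z,\FF_p)$. We identify
the Galois group of $Z$ with $\FF_p^*$ so that this eigenspace belongs to
the character of multiplicity $p-2$.

In characteristic $0$ the eigenspace has dimension $p-1$. For generic $x_i$
in characteristic $p$ it has dimension $p-2$, because a generic cyclic
cover of degree dividing $p-1$ is ordinary \cite[\S7]{Bo1}. If the $x_i$
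are the elements of $\FF_p$, then $Z$ is the Artin--Schreier curve
$x^p-x=y^{p-1}$, which has $p$-rank $0$. For this marked curve $X$ we get
\[
b(\tau)=p^{p-2},\qquad
b(\tau;X)=h(\tau)=\frac{p^{p-1}-1}{p-1}
=\Bigl\lfloor\frac p{p-1}\,b(\tau)\Bigr\rfloor.
\]
Here $h_p(\tau)=(h(\tau)-1)/p$, and $X$ has no cover of type $\tau$. So the
threshold $1/p$ for existence on every curve is missed by a single cover.
\end{exa}

\begin{exa}
Let $G$ be dihedral of order $2p$, with $g=0$ and four involution classes.
The covers come from \'etale $p$-cyclic covers of a Legendre curve. We have
$h(\tau)=(p^2-1)/2$ and $h_p(\tau)=(p-1)/2$. All covers are lost at each of
the $(p-1)/2$ supersingular values of $\lambda$. The two sides of Theorem
\ref{thm:line}.(b) are therefore $(p-1)^2/4$ and $p(p-1)/4$.
\end{exa}

Now let $\tau_d$ be the non-Galois type of a polynomial of degree $d$ with
$d-1$ distinct critical values, where $p\nmid d$. Its Hurwitz
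factorizations are the sequences of $d-1$ transpositions which form a tree
on $\{1,\ldots,d\}$. Hence $h(\tau_d)=d^{d-3}$ for $d\geq3$ \cite{De}.

\begin{lem}\label{lem:trees}
If $p\nmid d$ and $p<d\leq p^{3/2}/10$, then
$b(\tau_d)\leq0.85\,h(\tau_d)$.
\end{lem}

\begin{proof}
Note that $p>100$. Degenerate the target to a chain of three-pointed lines.
In characteristic $0$, the monodromies at the nodes are the partial
products of the transpositions. Their cycles are the components of the
forests obtained by adding the edges of the tree one at a time. Each
component cover is a union of power maps and of one map
$c\,x^a(1-x)^{a'}$, which joins cycles of lengths $a$ and $a'$. These maps
have good reduction if none of the cycle lengths is divisible by $p$. By
\eqref{eq:trivial} it follows that
\[
b(\tau_d)/h(\tau_d)\leq\sum_{p\mid m,\ 0<m<d}E_m,
\]
where $E_m$ is the expected number of $m$-element sets which occur as a
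component at some stage, for a random tree with randomly ordered edges.

Put $l=d-m$. By Cayley's formula, a given $m$-element set spans a subtree
with exactly $j$ outgoing edges in
$m^{m-2}\binom{l-1}{j-1}l^{l-j}m^j$ trees. Its $m-1$ internal edges all
precede the outgoing ones with probability
$(m-1)\int_0^1t^{m-2}(1-t)^j\,dt$. Summing over $j$, we find
\[
E_m=\binom dm\frac{(m-1)m^{m-1}}{d^{d-2}}
\int_0^1t^{m-2}(1-t)(d-mt)^{l-1}\,dt.
\]
Differentiating $t^{m-1}(d-mt)^l$ shows that $(m-1)d$ times this integral
equals
\[
l^l+l\int_0^1t^{m-1}(d-mt)^{l-1}\,dt
\leq l^l\Bigl(1+\int_0^\infty t^{m-1}e^{m(1-t)}\,dt\Bigr)
\leq l^l\Bigl(1+\frac e{\sqrt m}\Bigr).
\]
Stirling's formula gives $\binom dmm^ml^l/d^d\leq\sqrt{d/(2\pi ml)}$.
Therefore
\[
E_m\leq\frac{1+e/10}{\sqrt{2\pi}}\cdot\frac dm\sqrt{\frac1m+\frac1l}
\leq0.508\Bigl(\frac d{m^{3/2}}+\frac1{\sqrt l}+\frac{\sqrt l}m\Bigr).
\]

Put $y=d/p$, so that $\sqrt{y/p}\leq1/(10\sqrt y)$. Summed over the
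multiples $m$ of $p$, the three terms in parentheses contribute at most
\[
\frac{\zeta(3/2)}{10}<0.262,\qquad
1+2\sqrt{y/p}\leq1.2,\qquad
\sqrt{y/p}\,\sum_{j\leq y}\frac1j\leq0.2.
\]
Since $0.508\cdot1.662<0.85$, the lemma follows.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

It remains to compare the depths of the covers of different curves. We do
this with symmetric functions of their Taylor coefficients.

Let $R$ be a $K$-algebra and $H\to\Spec R$ a finite flat map of degree $N$.
Given a finite family $\alpha=(\alpha_i)$ of functions on $H$ and variables
$T_i$, define polynomials $\Theta_\nu\in R[T_1,T_2,\ldots]$ by
\[
{\rm Norm}\Bigl(T_0+\sum_{i\geq1}T_i\alpha_i\Bigr)
=\sum_{\nu=0}^N\Theta_\nu\,T_0^{N-\nu}.
\]
Let $s$ be a point of $\Spec R$ with values in an algebraically closed
valued extension of $K$. For $\rho$ above $s$, put
$|\alpha(\rho)|=\max_i|\alpha_i(\rho)|$. List the points above $s$ with
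multiplicity as $\rho_1,\ldots,\rho_N$, in decreasing order of
$|\alpha(\rho)|$. Let $|\Theta_\nu(s)|$ be the Gauss norm, i.e.\ the largest
absolute value of a coefficient. The Gauss norm is multiplicative, and
$\Theta_\nu(s)$ is the $\nu$th elementary symmetric function of the linear
forms $\sum_iT_i\alpha_i(\rho)$. Hence
\begin{equation}\label{eq:newton}
|\Theta_\nu(s)|\leq|\alpha(\rho_1)|\cdots|\alpha(\rho_\nu)|,
\end{equation}
with equality if $\nu\in\{0,N\}$ or
$|\alpha(\rho_\nu)|>|\alpha(\rho_{\nu+1})|$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $c=n(G)+\frac1{p-1}$. After enlarging $k$, we may assume that $X$ is
defined over an algebraically closed subfield $k_0\neq k$. We use the
notation of Section \ref{sec:adm}, and choose the sections $\sigma_v$
through points which are not $k_0$-rational.

We compare two points of $\Spec A$. Lift each normalized component of $X$,
together with its marked points and the preimages of the nodes, to
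$W(k_0)$. Gluing these lifts gives a deformation of $X$ in which all nodes
persist, and hence a local homomorphism $s:A\to W$. Next, let $k'$ be an
algebraic closure of the fraction field of $A/pA$. The Frobenius lift
$t_i\mapsto t_i^p$ determines a homomorphism $s':A\to W(k')$ which lifts
$A/pA\subset k'$. The fiber of $\cX$ at $s'$ is a smooth lift of the
generic curve in characteristic $p$. Since $s'$ sends $A\smallsetminus pA$
to units, we have
\begin{equation}\label{eq:max}
|a(s)|\leq|a(s')|\qquad\text{for all }a\in A[1/p].
\end{equation}

A point of $H^\fin$ above $s$ or $s'$ extends to an integral point of
$\cH^\fin$, so the corresponding cover has good reduction. Conversely,
suppose that all component covers of a point of $H$ above $s$ have good
reduction. Their smooth models glue along the nodes to an integral point of
$\cH$. As $s$ is local, this point lies in $\cH^\fin$.

Exactly $\kappa b(\tau)$ points of $H$ above $s'$ have bad reduction. By
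\eqref{eq:degree}, it is thus enough to prove that every connected
component $H'$ of $H\smallsetminus H^\fin$ satisfies
\begin{equation}\label{eq:goal}
\deg H'\leq c\cdot\#\{\text{points of $H'$ above $s'$ with bad reduction}\}.
\end{equation}

Choose a chief series $G=N_0\supset N_1\supset\cdots\supset\{1\}$. Dividing
by $N_i$ defines a morphism from $H$ to the analogous scheme $H_i$ for the
group $G/N_i$. Let $i$ be minimal such that $H'$ does not map into
$H_i^\fin$. Then $i\geq1$, and since $H'$ is connected, its image is
disjoint from $H_i^\fin$. Let $f$ be the universal $G/N_i$-cover, pulled
back to $H'$. For a point $\rho$ of $H'$ above $s$ or $s'$, set
\[
w(\rho)=\max_vu(f_\rho,\sigma_v).
\]
Above $s$, this refers to the component cover over the component
containing $\sigma_v$.

If $\rho$ lies above $s$, then some component cover of $f_\rho$ has bad
reduction. Theorem \ref{thm:gap} and Lemma \ref{lem:generic}.(b) give
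$w(\rho)\geq1$.

If $\rho$ lies above $s'$, then the quotient of $f_\rho$ by $N_{i-1}/N_i$
has good reduction, by the minimality of $i$. The group $N_{i-1}/N_i$ is a
direct power of a composition factor of $G$. Proposition
\ref{prop:upper}.(b) therefore gives $w(\rho)\leq c$. Moreover,
$w(\rho)=0$ if $\rho$ has good reduction. So \eqref{eq:goal} will follow
from
\begin{equation}\label{eq:subharmonic}
\sum_{\rho\text{ above }s}w(\rho)\leq\sum_{\rho\text{ above }s'}w(\rho),
\end{equation}
where the points of $H'$ are counted with multiplicity.

To prove this, choose for each $v$ an affine neighborhood $U_v\subset\cX$
of $\sigma_v$ which avoids the nodes and marked points and has an \'etale
coordinate over $A$. The ring of functions on the part of the cover $f$
above $U_v$ is a finite module over $\cO(U_v)[1/p]$. Choose generators
$y_{vl}$, and multiply them by a power of $p$ to make them integral over
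$\cO(U_v)$. Let $a_{vlj}\in\cO(H')$ be the value of $\partial^{[j]}y_{vl}$
at the chosen point above $\sigma_v$.

For $J\geq1$, let $\alpha$ consist of the constant $1$ and the functions
$a_{vlj}^{J!/j}$ with $1\leq j\leq J$. By Lemma \ref{lem:taylor}, the
numbers $w_J(\rho)=\frac1{J!}\log|\alpha(\rho)|$ increase to $w(\rho)$ as
$J\to\infty$. With $N=\deg H'$, equations \eqref{eq:newton} and
\eqref{eq:max} give
\[
\sum_{\rho\text{ above }s}w_J(\rho)=\frac{\log|\Theta_N(s)|}{J!}
\leq\frac{\log|\Theta_N(s')|}{J!}=\sum_{\rho\text{ above }s'}w_J(\rho).
\]
Letting $J\to\infty$ proves \eqref{eq:subharmonic}, and with it the first
assertion.

For $n(G)=1$, that assertion says that $b(\tau;X)-b(\tau)$ is at most
$b(\tau)/(p-1)$. Equivalently, it is at most $b(\tau;X)/p$, which is at
most $h(\tau)/p$.
\end{proof}

In genus $0$ we can replace the upper bound on the depth by a bound on the
degree of the $\Theta_\nu$. This produces a substitute for the Hasse
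invariant. Let $\Conf\subset\AA^r$ be the complement of the diagonals.

\begin{prop}\label{prop:hasse}
Suppose that $g=0$. Let $Z\subset\Conf(k)$ be a finite set, and let
$0<\varepsilon<1$. There are an integer $M\geq1$ and a nonzero polynomial
$P\in k[z_1,\ldots,z_r]$ such that
\[
\deg P\leq(1+\varepsilon)M\,b(\tau)\qquad\text{and}\qquad
\mult_zP\geq(1-\varepsilon)M\,\ell(z)
\]
for every $z\in\Conf(k)$ which is projectively equivalent to a point of
$Z$.
\end{prop}

\begin{proof}
Let $H\to\Conf_K$ parametrize covers of type $\tau$ branched at
$x=z_1,\ldots,z_r$, with a chosen point above $x=\infty$. It is finite
\'etale of degree $\kappa h(\tau)$, where $\kappa=|G/Z(G)|$. Put $t=1/x$.
Let $\cB$ be the integral closure of $K[z,t]$ in the ring of functions on
the part of the universal cover where $x\neq0$.

The simultaneous scaling of $x$ and $z$ lifts to the universal cover,
because $H$ is a fine moduli space. So $\cB$ is a finite graded module over
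$K[z,t]$, with $\deg z_i=1$ and $\deg t=-1$. Choose homogeneous generators
$y_i$ which are integral over $W[z,t]$, and let $d_0\geq1$ bound their
degrees. Expand $y_i=\sum_ja_{ij}t^j$ at the chosen point. Then
$a_{ij}\in\cO(H)$ is homogeneous of degree at most $d_0+j$.

The $a_{ij}$ are integral over $K[z]$. To see this, invert
$\prod_i(1-z_it)$ in $\cB$. The resulting normal ring is ramified over
$K[z,t]$ only along the divisors $z_i=z_{i'}$. At their generic points it
is obtained, \'etale locally, by extracting a root of $z_i-z_{i'}$. It is
therefore preserved by $\partial/\partial t$, and we may set $t=0$.

We now choose test points. Let $k'$ be an algebraic closure of a rational
function field over $k$ in $r+4$ variables. Take the Teichm\"uller lifts of
these variables as the entries of a vector $\zeta\in W(k')^r$ and of a
matrix $\gamma\in{\rm GL}_2(W(k'))$. Lift each $z\in Z$ to
$\tilde z\in W^r$. Letting $\gamma$ act on each coordinate as a M\"obius
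transformation, put
\[
s_*=\gamma(\zeta),\qquad s_z=\gamma(\tilde z+p\zeta).
\]
The reduction of $s_*$ is generic over $k$. So for $a\in K[z]$, the value
$|a(s_*)|$ is the Gauss norm of $a$, and $|a(s_z)|\leq|a(s_*)|$.

The reduction of $\gamma^{-1}(\infty)$ is transcendental over the field
generated by $k$ and the reduction of $\zeta$. By Lemma
\ref{lem:generic}.(b) and Theorem \ref{thm:gap}, a cover above a test point
has depth $0$ at $\infty$ if it has good reduction, and depth at least $1$
otherwise.

Choose $J\geq d_0/\varepsilon$. For $J'\geq J$ put $M_0=J'!$, and let
$\alpha$ consist of the functions $a_{ij}^{M_0/j}$ with $J\leq j\leq J'$.
These have degree at most $(1+\varepsilon)M_0$. So the coefficients of
$\Theta_\nu$ lie in $K[z]$ and have degree at most
$(1+\varepsilon)M_0\nu$. By Lemma \ref{lem:taylor}, we can take $J'$ so
large that, at the finitely many points $\rho$ above the test points,
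\[
|\alpha(\rho)|\leq1\ \text{ if $\rho$ is good},\qquad
|\alpha(\rho)|\geq p^{(1-\varepsilon)M_0}\ \text{ if $\rho$ is bad}.
\]

Let $\nu=\kappa b(\tau)$ be the number of bad points above $s_*$, and put
$\Lambda=|\Theta_\nu(s_*)|$. By \eqref{eq:newton}, $\Lambda$ is the product
of the $|\alpha(\rho)|$ over these points, and
$|\Theta_\mu(s_*)|\leq\Lambda$ for every $\mu$. Above $s_z$ there are
$\mu=\nu+\kappa\ell(z)$ bad points. Put $M=\kappa M_0$. Applying
\eqref{eq:newton} at $s_z$ to both $\nu$ and $\mu$, we obtain
\[
|\Theta_\nu(s_z)|\leq p^{-(1-\varepsilon)M\ell(z)}\,|\Theta_\mu(s_z)|
\leq p^{-(1-\varepsilon)M\ell(z)}\Lambda.
\]
Choose a coefficient of $\Theta_\nu$ with Gauss norm $\Lambda$, and scale
it by a power of $p$ to get $\tilde P\in W[z]$ with nonzero reduction $P$.
Then $P$ satisfies the degree bound, and
\begin{equation}\label{eq:small}
|\tilde P(s_z)|\leq p^{-(1-\varepsilon)M\ell(z)}.
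\end{equation}

Finally, let $k_1\subset k'$ be the algebraic closure of the field
generated by $k$ and the entries of the reduction $\bar\gamma$. Write
$s_z=\gamma(\tilde z)+p\zeta'$. Modulo $p$, the entries of $\zeta'$ are
nonzero $k_1$-multiples of those of $\zeta$, so they are algebraically
independent over $k_1$. Let $c_\beta\in W(k_1)$ be the Taylor coefficients
of $\tilde P$ at $\gamma(\tilde z)$, indexed by multi-indices $\beta$. Then
\[
|\tilde P(s_z)|=\max_\beta|c_\beta|\,p^{-(\beta_1+\cdots+\beta_r)}
\geq p^{-\mult_{\bar\gamma(z)}P}.
\]
Together with \eqref{eq:small}, this gives the multiplicity bound at
$\bar\gamma(z)$. That point is generic in the projective equivalence class
of $z$, so the bound holds on the whole class by semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
For (a), take $Z=S_1\times\cdots\times S_r$. Every nonzero polynomial $P$
satisfies
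\[
\sum_{z\in Z}\mult_zP\leq q^{r-1}\deg P.
\]
This is the Schwartz--Zippel lemma with multiplicities \cite{DKSS}, whose
proof we recall. Suppose that $P$ has degree $e$ in $z_r$, and that its
leading coefficient has multiplicity $\mu$ at $(z_1,\ldots,z_{r-1})$. Some
Hasse derivative of $P$ of order $\mu$ then restricts to a polynomial of
degree $e$ on the line above this point. The multiplicities of $P$ at the
$q$ points of $Z$ on this line thus add up to at most $q\mu+e$, and
induction on $r$ finishes the proof.

Proposition \ref{prop:hasse} now gives
$(1-\varepsilon)\sum_{z\in Z}\ell(z)\leq(1+\varepsilon)q^{r-1}b(\tau)$, and
we let $\varepsilon\to0$. The case $q=1$ is the bound
$b(\tau;X)\leq2b(\tau)$.

For (b), note that the points of $\Conf$ equivalent to
$(0,1,\lambda,\infty)$ are dense in an irreducible quadric hypersurface,
and that different $\lambda$ give different quadrics. Apply Proposition
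\ref{prop:hasse} to representatives of finitely many $\lambda$. The
equation of each quadric divides $P$ to order at least
$(1-\varepsilon)M\ell(0,1,\lambda,\infty)$. Comparing degrees and letting
$\varepsilon\to0$ proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
The hypotheses force $p$ to be odd. By \cite[Theorem 1.1]{BO} we have
$b(\tau)=p$. Since $p^2/(p-1)<p+2$, Theorem \ref{thm:main} shows that
$b(\tau;X)\in\{p,p+1\}$ for every stable $X$. Together with Theorem
\ref{thm:line}.(b), this proves the statement about special $\lambda$.

Now let $X$ be the nodal curve at $\lambda=\infty$. It suffices to show
that $b(\tau;X)$ is odd. The admissible covers with bad reduction are
counted in the proof of \cite[Proposition 7.2]{BO}. Those with a single
cycle over the node contribute $e_1+e_2-1$. If
$(p;e_1,\ldots,e_4)\neq(5;2,2,4,4)$, the others contribute
$\delta\,(p+1-e_1-e_2)$, where $\delta\in\{1,2\}$, and $\delta=1$ when
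$e_1+e_2$ is odd. The total $p+(\delta-1)(p+1-e_1-e_2)$ is odd in every
case. For the type $(5;2,2,4,4)$, the other covers have multiplicity $1$
and come in pairs with the same component covers
\cite[Theorem 2.3.(b)]{BO}. So the total is again odd.
\end{proof}

In particular, the factor $\delta$ left undetermined in
\cite[Corollary 6.5]{BO} is always $1$.

\begin{proof}[Proof of Theorem \ref{thm:poly}]
For $d<p$ every cover has good reduction. Otherwise $p>100$ and $d<p^2$.
For every position of the critical values, Theorem \ref{thm:main} and Lemma
\ref{lem:trees} give
\[
b(\tau_d;X)\leq1.01\cdot0.85\,h(\tau_d)<\tfrac78\,d^{d-3}.\qedhere
\]
\end{proof}

\begin{rem}
We do not know whether $n(G)$ can be replaced by $1$ in Theorem
\ref{thm:main} for all groups. By Example \ref{exa:sharp}, the resulting
bound would be optimal up to rounding. Our proof does not give it, since a
cover with inertia of larger exponent can have depth greater than
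$p/(p-1)$. One would need to control how far the depth of such a cover can
fall when the curve is specialized.
\end{rem}

\end{document}
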